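\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The Laurent phenomenon in complex time]{The Laurent phenomenon in complex time:\\ first integrals and algebraic entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study recurrences $x_{n+k}x_n=P(x_{n+1},\dots,x_{n+k-1})$ with the Laurent property, and systems of such recurrences, as difference equations in a complex variable $z$. For real coefficients we prove that a complete set of meromorphic first integrals exists if and only if the algebraic entropy $h$ vanishes. The integrals may depend on $z$, and their growth is not restricted. We also show that the Laurent polynomials $x_n$ continue analytically in $n$, compatibly with the dynamics, to a strip of width exactly $\pi/h$, and that the same holds for lattice equations. The Laurent property itself is equivalent to the solvability in entire functions of every Cauchy problem with non-zero data.
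\end{abstract}

\maketitle

\section{Introduction}

Fomin and Zelevinsky \cite{FZ} found many recurrences
\begin{equation}\label{rec}
x_{n+k}\,x_n=P(x_{n+1},\dots,x_{n+k-1})
\end{equation}
all of whose terms are Laurent polynomials in the Cauchy data $x_0,\dots,x_{k-1}$. Veselov and Willox \cite{VW} related this phenomenon to the Burchnall-Chaundy polynomials by making one variable of the discrete KdV equation complex. They then asked what becomes of the Laurent property under such a passage in general, and how special their example is. For (\ref{rec}) the passage gives
\begin{equation}\label{func}
x(z+k)\,x(z)=P\big(x(z+1),\dots,x(z+k-1)\big),\qquad z\in\C.
\end{equation}

The Laurent property is not a sign of integrability. All the recurrences
\begin{equation}\label{rank2}
x_{n+1}x_{n-1}=x_n^a+1,\qquad a=2,3,\dots,
\end{equation}
have it, but the degree of $x_n$ grows linearly for $a=2$ and exponentially for $a>2$. Following Veselov \cite{V} and Bellon and Viallet \cite{BV}, one regards a recurrence as integrable when the exponential rate $h$ of this growth, the {\it algebraic entropy}, is zero. In higher dimensions this is usually treated as a test or as a definition. We show that for equation (\ref{func}) it is a theorem.

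Let $f$ be the map $(x_0,\dots,x_{k-1})\mapsto(x_1,\dots,x_k)$. A {\it first integral} is a meromorphic function $I(z,x)$ on $\C\times(\C^*)^k$ such that
\begin{equation}\label{int}
I(z+1,f(x))=I(z,x).
\end{equation}
Along a solution of (\ref{func}) it becomes a periodic function of $z$. A set of $k$ independent integrals thus gives the general solution in implicit form. Our main result (Theorem \ref{main}) is that, for a recurrence with real coefficients and the Laurent property,
$$
\text{\it $k$ independent first integrals exist}\quad\Longleftrightarrow\quad h=0.
$$
So positive entropy rules out integration by any single-valued meromorphic functions, however transcendental.

The value of $h$ also has an analytic meaning. Suppose we look for a holomorphic function $X(z,x)$ with
$$
X(n,x)=x_n,\qquad X(z+1,x)=X(z,f(x)).
$$
It exists in some strip $|\im z|<W/2$ precisely when the recurrence has the Laurent property, and the largest possible width is
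$$
W=\pi/h
$$
(Theorem \ref{strip}). For (\ref{rank2}) we have $e^h=(a+\sqrt{a^2-4})/2$, so $W=\infty$ for $a=2$ and $W\approx3.26$ for $a=3$. The same formula holds for lattice equations with bounded Cauchy data (Theorem \ref{lattice}).

Entire solutions, on the other hand, exist whatever the entropy. Every non-zero Cauchy datum is attained by an entire solution of (\ref{func}) if and only if the Laurent property holds (Theorem \ref{oka}). This last result is a short consequence of the Oka theory of Forstneri\v c \cite{F} and Kusakabe \cite{K}.

Let us compare these statements with earlier work. For birational maps of the plane, degree growth and invariant rational fibrations were related by Diller and Favre \cite{DF}; see \cite{GKQR} for the maps coming from cluster mutations. Ablowitz, Halburd and Herbst \cite{AHH} introduced complex analysis into the subject, with a test based on the order of growth of solutions. The closest precedents for our results lie in a different area, Serre's problem on fibre bundles. Skoda \cite{S} and Demailly \cite{D} used the convexity of growth functions to show that certain flat $\C^2$-bundles carry few holomorphic functions. Zaffran \cite{Z} determined exactly when a bundle over an annulus with {\it monomial} monodromy is Stein, and his threshold is our $hW\le\pi$ for monomial maps. Section 3 extends these ideas to Laurent maps and lattice equations, using the tropical description of degrees familiar from \cite{FH}. The meromorphic case needs further arguments, because numerators and denominators of integrals are not themselves integrals. It is treated in Section 4.

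\section{Exchange maps and their tropical dynamics}

Let $T=(\C^*)^k$, and split the coordinates as $x=(y,t)$ with $y=(y_1,\dots,y_q)$. An {\it exchange map} is a birational map
$$
f=\sigma\circ\mu,\qquad \mu(y,t)=\Big(\frac{P_1(t)}{y_1},\dots,\frac{P_q(t)}{y_q},\,t\Big),
$$
where the $P_i$ are non-zero Laurent polynomials and $\sigma$ permutes the coordinates. This covers the recurrences (\ref{rec}) and the periodic reductions of the lattice equations in Section 3. The map $f$ is biholomorphic on $U=\{x\in T: P_1\cdots P_q\ne0\}$ and preserves $d\log x_1\wedge\dots\wedge d\log x_k$ up to sign. Its inverse is again an exchange map.

We say that $f$ has the {\it Laurent property} if the components of $f^n$ are Laurent polynomials for all $n\in\Z$. In that case let $d_n$ be the largest value of $|m_1|+\dots+|m_k|$ over the monomials $x^m$ occurring in $f^n$, and put
$$
h=\limsup_{|n|\to\infty}\frac{\log d_n}{|n|}.
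$$
Up to bounded factors $d_n$ is the usual degree of $f^n$. So $h$ is the larger of the algebraic entropies of $f$ and $f^{-1}$, which vanish simultaneously.

For $v\in\R^k$ write $|v|=\max|v_i|$. Let $\deg_vg$ be the maximum of $m\cdot v$ over the monomials of a Laurent polynomial $g$, extended to quotients in the usual way. The {\it tropical map} of $f$ is
$$
\varphi v=(\deg_vf_1,\dots,\deg_vf_k).
$$
It is piecewise linear and positively homogeneous, and $\varphi^{-1}$ is the tropical map of $f^{-1}$.

\begin{lemma}\label{trop}
The tropical map of $f^n$ is $\varphi^n$. In particular, if $f$ has the Laurent property, then $d_n=\max_i\max_{|v|\le1}(\varphi^nv)_i$.
\end{lemma}

\begin{proof}
If $g=\sum_ag_a(t)y^a$, then $g\circ\mu=\sum_ag_aP^ay^{-a}$. The terms have different exponents of $y$ and cannot cancel. Hence $\deg_v(g\circ f)=\deg_{\varphi v}g$ for Laurent polynomials, and therefore for all rational $g$. The same holds for $f^{-1}$, and we iterate.
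\end{proof}

Put $\Log x=(\log|x_1|,\dots,\log|x_k|)$ and $T_v=\Log^{-1}(v)$. For a plurisubharmonic (psh) function $\psi$ on $T$ define
$$
M_\psi(v)=\max_{T_v}\psi,\qquad R_\psi(v)=\int_{T_v}\psi,
$$
using the normalised Haar measure. Both are convex in $v$. We refer to \cite{Dbook} for standard facts on psh functions and currents.

The image of $T_v$ under $f$ need not stay near $T_{\varphi v}$, because the $P_i$ have zeros. The maximum principle allows us to avoid them.

\begin{lemma}\label{sup}
There is $c>0$ such that any psh functions $\psi_0,\psi_1$ on $T$ with $\psi_0=\psi_1\circ f$ on $U$ satisfy
$$
M_{\psi_0}(v)\le\max_{|u|\le c}M_{\psi_1}(\varphi v+u),\qquad
M_{\psi_1}(\varphi v)\le\max_{|u|\le c}M_{\psi_0}(v+u).
$$
The constant $c$ depends only on a common bound $D$ for the exponents in the $P_i$, the number of variables in each $P_i$, the number of $P_i$ containing a given variable, and $|\log|a||$ for the non-zero coefficients $a$.
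\end{lemma}

\begin{proof}
Let $\|g\|$ be the largest modulus of a coefficient of $g$. Take at most $D$ non-zero Laurent polynomials $g$ in one variable $\zeta$, with exponents in $[-D,D]$. They have at most $2D^2$ zeros in total. So there are circles $|\zeta|=\rho_-\in[1/2,1]$ and $|\zeta|=\rho_+\in[1,2]$ whose distance from all these zeros is bounded below in terms of $D$. Factorising $g$, we find $|g|\ge\delta\|g\|$ on both circles, with $\delta=\delta(D)\in(0,1)$.

Rescale the coordinates so that $T_v$ becomes the unit torus. Let $B_i$ be $e^{-\deg_vP_i}P_i$ in the new coordinates, so that $e^{-D}\le\|B_i\|\le e^D$. Start at a point of the unit torus where $\psi_0$ is maximal, and move $t_1,t_2,\dots$ in turn as follows.

At step $j$ the values of $t_1,\dots,t_{j-1}$ have been substituted in the $B_i$. Expand each $B_i$ containing $t_j$ in the later variables, and select a coefficient $g(t_j)$ with $\|g\|=\|B_i\|$. Choose $\rho_\pm$ for these polynomials. By the maximum principle on the annulus $\rho_-\le|t_j|\le\rho_+$, we can move $t_j$ to one of the two circles without decreasing $\psi_0$. After this value is substituted, each affected norm $\|B_i\|$ is at least $\delta$ times what it was.

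Each $B_i$ is affected at most $D$ times. We therefore end at a point $x$ with $\psi_0(x)\ge M_{\psi_0}(v)$ at which every $\log|B_i|$ is bounded in terms of $D$. In the original coordinates this says that $x\in U$ and $|\Log f(x)-\varphi v|\le c$. This proves the first inequality. The second is the first for $f^{-1}$.
\end{proof}

A bounded error at each step would normally grow exponentially under iteration. The next lemma absorbs it at the price of a factor $\theta$ close to $e^{-\pi/W}$.

Let $0<W\le\infty$ and $S_W=\{|\im z|<W/2\}$. Let $\ell$ be a positively homogeneous function on $\R^k$. Call $\Phi:S_W\times\R^k\to[-\infty,\infty)$ {\it admissible with drift $\ell$} if $\Phi(z,\re\xi)$ is psh in $(z,\xi)$ and
\begin{equation}\label{adm}
\begin{aligned}
\Phi(z,\varphi v)&\le\max_{|u|\le c}\Phi(z+1,v+u)-\ell(v)+C(z),\\
\Phi(z+1,v)&\le\max_{|u|\le c}\Phi(z,\varphi v+u)+\ell(v)+C(z)
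\end{aligned}
\end{equation}
for some $c>0$ and some locally bounded $C(z)$. Such a function is convex in $v$.

Choose $0<w<W$, $N>1$ and $r>\max(c,2)$, and put
$$
\kappa(\eta)=\cos\frac{\pi\eta}{w},\qquad
\theta_1=\frac{\sinh(\pi(N-1)/w)}{\sinh(\pi N/w)},\qquad
\theta=\Big(1-\frac cr\Big)\theta_1.
$$
Note that $\theta\to e^{-\pi/W}$ if we let $N,r\to\infty$ and then $w\to W$. Let $K\ge0$ be an upper bound for $\Phi$ and $C$ on the set $|\re z|\le N$, $|\im z|\le w/2$, $|v|\le r$. Denote by $\mathcal P(v,a,s)$ the statement
$$
\Phi\big(i\eta,\kappa(\eta)v\big)\le\kappa(\eta)a+s\qquad\text{for all }|\eta|\le w/2.
$$
Clearly $\mathcal P(v,0,K)$ holds for $|v|\le r$.

\begin{lemma}\label{prop}
If $s\ge K$, then $\mathcal P(v,a,s)$ implies both
$$
\mathcal P\big(\theta\varphi v,\ \theta(a-\ell(v)),\ s+K\big)\quad\text{and}\quad
\mathcal P\big(\theta\varphi^{-1}v,\ \theta(a+\ell(\varphi^{-1}v)),\ s+K\big).
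$$
\end{lemma}

\begin{proof}
On the rectangle $0\le\re z\le N$, $|\im z|\le w/2$ consider the harmonic function
$$
\omega(z)=\re\frac{\sinh(\pi(N-z)/w)}{\sinh(\pi N/w)}.
$$
It equals $\kappa$ on the left side and vanishes on the other three. The function $\Phi(z,\omega(z)v)-a\omega(z)-s$ is subharmonic and non-positive on the boundary, hence non-positive inside. At $z=1+i\eta$ this gives
$$
\Phi(1+i\eta,\theta_1\kappa v)\le\theta_1\kappa a+s.
$$
For $|u|\le c$ the point $\theta\kappa v+u$ is the convex combination of $\theta_1\kappa v$ and $ru/c$ with weights $1-c/r$ and $c/r$. Therefore $\Phi(1+i\eta,\theta\kappa v+u)\le\theta\kappa a+s$. The first inequality in (\ref{adm}), at the point $\theta\kappa v$, now gives the first claim. For the second, use the reflected rectangle and the second inequality at $z=i\eta-1$.
\end{proof}

\section{Laurent polynomials at complex time}

In the next two theorems $0\cdot\infty=0$.

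\begin{thm}\label{strip}
Let $f$ be an exchange map and $0<W\le\infty$. A holomorphic map $X:S_W\times T\to\C^k$ satisfying
\begin{equation}\label{cont}
X(0,x)=x,\qquad X(z+1,x)=X(z,f(x))\quad(x\in U)
\end{equation}
exists if and only if $f$ has the Laurent property and $hW\le\pi$.
\end{thm}

\begin{proof}
Suppose that $X$ exists. Then $f^n=X(n,\cdot)$ is both rational and holomorphic on $T$, so its components are Laurent polynomials. By Lemma \ref{sup}, the function $\Phi(z,v)=\max_{T_v}\log|X_i(z,\cdot)|$ is admissible with zero drift. Lemma \ref{prop} gives $\mathcal P(\theta^{|n|}\varphi^nv,0,(|n|+1)K)$ for $|v|\le1$ and $n\in\Z$. Put $\eta=0$ and note that $\Phi(0,u)=u_i$. We obtain
\begin{equation}\label{bound}
(\varphi^nv)_i\le(|n|+1)K\theta^{-|n|}.
\end{equation}
By Lemma \ref{trop}, $h\le-\log\theta$, and in the limit $h\le\pi/W$.

Conversely, assume the Laurent property and $hW\le\pi$. Let $g_n$ be the $i$-th component of $f^n$, and let $M_n=M_{\log|g_n|}$. The function $s\mapsto M_n(su)$ is convex with asymptotic slope $\deg_ug_n$, so $M_n(u)\le M_n(0)+d_n|u|$. Since $g_{n\pm1}=g_n\circ f^{\pm1}$, Lemma \ref{sup} gives $M_{n\pm1}(0)\le M_n(0)+cd_n$. Consequently, for every $r>0$,
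\begin{equation}\label{size}
\log|g_n(x)|\le(c+r)\Sigma_{|n|}\quad\text{if }|\Log x|\le r,\qquad\text{where }\Sigma_n=\sum_{|j|\le n}d_j.
\end{equation}

We now construct a weight which decays faster than this. The sequence $e_n=\max(0,\log\Sigma_n-hn)+\log(1+n)$ is $o(n)$. Define
$$
\beta(s)=h|s|+\inf_{0<\varepsilon\le1}\Big(\varepsilon|s|+\sup_{n\ge0}(e_n-\varepsilon n)\Big).
$$
This function is even, Lipschitz and concave on $[0,\infty)$. It satisfies $\beta'(s)\to h$ as $s\to+\infty$, and $e^{\beta(n)}\ge(1+|n|)\Sigma_{|n|}$. Put
$$
\chi(z)=\frac1{\sqrt\pi}\int_\R e^{-(z-s)^2}\beta(s)\,ds,\qquad
\gamma(z)=\frac{\sin\pi z}{\pi z}\exp\big(e^{\chi(0)}-e^{\chi(z)}\big).
$$
Both functions are entire. On the real axis $\chi$ is real and equals $\beta+O(1)$. By dominated convergence $\chi'(z)\to\pm h$ as $\re z\to\pm\infty$, uniformly in horizontal strips.

So, for $z$ in a compact subset of $S_W$ and $|n|$ large, we have $\re\chi(z-n)=\beta(n)+O(1)$, while $|\im\chi(z-n)|=h|\im z|+o(1)$ stays below a constant less than $\pi/2$. Hence $\log|\gamma(z-n)|\le-\varepsilon|n|\Sigma_{|n|}$ for some $\varepsilon>0$. By (\ref{size}) the series
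\begin{equation}\label{series}
X(z,x)=\sum_{n\in\Z}\gamma(z-n)f^n(x)
\end{equation}
converges locally uniformly on $S_W\times T$. Since $\gamma(n)=\delta_{n0}$, it satisfies (\ref{cont}).
\end{proof}

The constants in this proof do not depend on the dimension. This allows us to treat lattice equations
\begin{equation}\label{lat}
x_{m,n+p}\,x_{m+a,n}=P(x_{m+b,n+j}),\qquad m\in\Z^d,\ n\in\Z,
\end{equation}
where $a\in\Z^d$ is fixed and $P\ne0$ is a Laurent polynomial in finitely many variables indexed by $(b,j)$ with $0<j<p$.

The Cauchy data are $x=(x_{m,j})_{0\le j<p}$, and $f$ denotes one step in $n$. The Laurent property, $d_n$ and $h$ are defined as before, using the functions $x_{0,n}$. Let $\mathcal B_r$ consist of the data with all $|\log|x_{m,j}||\le r$. The union $\mathcal B$ of these sets is open in $\ell^\infty$.

\begin{thm}\label{lattice}
Equation (\ref{lat}) has the Laurent property and $hW\le\pi$ if and only if there is a holomorphic function $X$ on $S_W\times\mathcal B$, bounded on the product of any compact set with any $\mathcal B_r$, such that $X(0,x)=x_{0,0}$ and $X(z+1,x)=X(z,f(x))$ whenever $x,f(x)\in\mathcal B$.
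\end{thm}

\begin{proof}
On data with a large period $\nu$ in each component of $m$, the map $f$ is an exchange map. The constant $c$ in Lemma \ref{sup} does not depend on $\nu$. For $\nu$ large compared with $|n|$, periodicity identifies none of the variables used in computing $x_{0,n}$, so this rational function is unchanged.

If $X$ exists, restrict it to periodic data. As above, $x_{0,n}$ is a Laurent polynomial, and (\ref{bound}) holds for the coordinate $x_{0,0}$ with $K$ and $\theta$ independent of $\nu$. Hence $hW\le\pi$.

Conversely, (\ref{size}) for large $\nu$ bounds $x_{0,n}$ on the whole of $\mathcal B_r$. The series $\sum_n\gamma(z-n)x_{0,n}$ then has the required properties.
\end{proof}

The Dodgson octahedral equation has the form (\ref{lat}). So does the discrete KdV equation of \cite{VW}, which in the variables $x_{m,n}=Q_{m,n-m}$ reads
$$
x_{m+1,n+3}\,x_{m,n}=x_{m,n+2}\,x_{m+1,n+1}+x_{m,n+1}\,x_{m+1,n+2}.
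$$
In both cases $d_n$ grows polynomially, by Speyer's formula for the octahedron recurrence \cite{Sp}. Their Laurent polynomials therefore continue to the whole plane.

\section{Meromorphic first integrals and entropy}

First integrals $I_1,\dots,I_k$ in the sense of (\ref{int}) are called {\it independent} if $\det(\partial I_i/\partial x_j)\not\equiv0$.

\begin{thm}\label{main}
Let $f$ be an exchange map with real coefficients and the Laurent property. The following are equivalent:
\begin{itemize}
\item[(a)] the algebraic entropy of $f$ is zero;
\item[(b)] there are $k$ independent first integrals holomorphic on $\C\times T$;
\item[(c)] there are $k$ independent first integrals meromorphic on $\C\times T$.
\end{itemize}
\end{thm}

Theorem \ref{strip} shows that (a) implies (b), with $I_i(z,x)=X_i(-z,x)$. Since (b) implies (c), it remains to prove that (c) implies (a).

The plan is as follows. Lemma \ref{prop} will bound the growth of the integrals on a long thin region in the direction $\varphi^nv$. This forces their Jacobian to be extremely small there. Carrying this estimate back along the orbit contradicts independence, unless $\varphi^nv$ grows slowly. Denominators are defined only up to non-vanishing factors, so we work with the means $R_\psi$ instead of the maxima $M_\psi$.

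We shall often use the following remark. If a pluriharmonic function $H$ is invariant under rotations of $x_j$, then $x_j\partial H/\partial x_j$ is real and holomorphic, hence constant. So $H$ is the sum of $b\log|x_j|$ and a function of the other variables. In particular, $R_H$ is affine for every pluriharmonic $H$ on $T$.

\begin{lemma}\label{norm}
For each $c>0$ there is $c'>0$ with the following property. For any psh function $\psi\not\equiv-\infty$ on $T$ and any $v$, there is a pluriharmonic function $H$ on $T$ with $R_H\equiv0$ and
$$
\psi(x)-H(x)\le\max_{|u|\le c'}R_\psi(v+u)+1\qquad\text{for }|\Log x-v|\le c.
$$
\end{lemma}

\begin{proof}
By translation we may take $v=0$. Put $\Omega(\rho)=\max_{|u|\le\rho}R_\psi(u)-R_\psi(0)$. By convexity, $|R_\psi-R_\psi(0)|\le\Omega(\rho)$ on $|u|\le\rho$, and $C\Omega(\rho)\le\Omega(C\rho)$ for $C\ge1$. In logarithmic coordinates the trace of $dd^c\psi$ projects to a constant multiple of $\Delta R_\psi$. Integrating against a cut-off function, we see that the mass of $dd^c\psi$ on $|\Log x|\le\rho$ is at most $C_\rho\Omega(\rho+1)$.

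Let $\tilde\psi\ge\psi$ be the convolution of $\psi$, in these coordinates, with a fixed smooth radial probability density supported in the unit ball. Every $C^l$-seminorm of $dd^c\tilde\psi$ on a compact set is then at most $\Omega(\rho)$, for some $\rho$ independent of $\psi$.

Since $T$ is Stein, $dd^c$ maps the smooth real functions onto the Fr\'echet space of smooth exact real $(1,1)$-forms. By the open mapping theorem there is a function $g$ with $dd^cg=dd^c\tilde\psi$ and $|g|\le\Omega(\rho)+1/2$ on $|\Log x|\le c$. Here $\rho\ge c+1$ depends only on $c$ and $k$.

The function $H_1=\tilde\psi-g$ is pluriharmonic, and so is $H=H_1-R_{H_1}\circ\Log$. On $|\Log x|\le c$ we have
$$
\psi-H\le g+(R_{\tilde\psi}-R_g)\circ\Log\le R_\psi(0)+3\Omega(\rho)+1.
$$
It remains to take $c'=3\rho$.
\end{proof}

\begin{lemma}\label{mean}
Let $Q\not\equiv0$ be holomorphic on $\C\times T$, and suppose that
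$$
E(z,x)=Q(z+1,x)/Q(z,f(x))
$$
has no zeros or poles on $\C\times U$. Then there is a drift $\ell$, depending only on $Q$, such that $\Phi(z,v)=R_{\psi(z,\cdot)}(v)$ is admissible with drift $\ell$ for every psh function $\psi$ on $\C\times T$ satisfying
\begin{equation}\label{cocycle}
\psi(z+1,x)=\psi(z,f(x))+\log|E(z,x)|\qquad(x\in U).
\end{equation}
\end{lemma}

\begin{proof}
Denote by ${}^\circ$ the average over rotations of $y_1,\dots,y_q$. Let $A_j(t)$ be the distinct irreducible factors of $P_1\cdots P_q$ in the ring of Laurent polynomials. We first show that
\begin{equation}\label{logE}
(\log|E|)^\circ=b\cdot\Log y+\sum_ja_j\log|A_j(t)|+H(z,t),
\end{equation}
with real constants $b,a_j$ and with $H$ pluriharmonic for all $z$ and $t$.

The left side equals $b\cdot\Log y+H_0(z,t)$, where $H_0$ is pluriharmonic outside the zeros of the $A_j$. Taking $\Log y=0$ gives
$$
H_0(z,t)=\int_{\Log y=0}\log|Q(z+1,y,t)|-\int_{\Log y=\Log P(t)}\log|Q(z,\sigma(y,t))|.
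$$
The first integral is locally bounded above. For the second, write $Q(z,\sigma(y,t))=A_j^e\tilde Q$ with $e$ maximal. Take a point $(z_0,t_0)$ of $A_j=0$ at which the hypersurface $\prod A_i=0$ is smooth and $\tilde Q(z_0,\cdot,t_0)\not\equiv0$. This excludes only an analytic set of codimension at least two.

For $(z,t)$ near this point the functions $\log|\tilde Q(z,\cdot,t)|$ are bounded in $L^1_{\rm loc}$. Their means over $\Log y=s$ are convex in $s$. They are therefore bounded for $|s|\le1$, and at least $-C(1+|s|)$ for all $s$. It follows that $H_0+C\log|A_j|$ is bounded above near $(z_0,t_0)$ for large $C$, so it extends as a psh function. Its $dd^c$ is a closed positive current supported on $A_j=0$, hence a multiple of the current of integration.

Thus $H_0-a_j\log|A_j|$ is pluriharmonic near $(z_0,t_0)$ for some $a_j$. The points considered form a connected set, so $a_j$ is the same for all of them. Pluriharmonic functions extend across codimension two, and (\ref{logE}) follows.

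Now fix $z$. We may assume $\psi(z,\cdot)\not\equiv-\infty$, since otherwise both sides of (\ref{adm}) are $-\infty$. Write $a_j=a_j^+-a_j^-$ with $a_j^\pm\ge0$, and put
\begin{align*}
\psi_0&=\psi(z+1,\cdot)^\circ-b\cdot\Log y-H(z,t)+\sum a_j^-\log|A_j|,\\
\psi_1&=\psi(z,\sigma(\cdot))^\circ+\sum a_j^+\log|A_j|.
\end{align*}
These functions are psh on $T$ and invariant under rotations of $y$, and $\psi_0=\psi_1\circ\mu$ on $U$.

Let $v'$ be the image of $v$ under the tropical map of $\mu$. Apply Lemma \ref{norm} to $\psi_1$ at $v'$, with $c$ taken from Lemma \ref{sup}. Averaging the resulting pluriharmonic function over rotations of $y$ preserves the inequality. The averaged function $H'$ has $R_{H'}\equiv0$, so it depends only on $t$. Hence $\psi_0-H'=(\psi_1-H')\circ\mu$, and Lemma \ref{sup} gives
$$
R_{\psi_0}(v)\le M_{\psi_0-H'}(v)\le\max_{|u|\le c'}R_{\psi_1}(v'+u)+1.
$$
The same inequality holds with $\psi_0$ and $\psi_1$ interchanged, because $\mu$ is an involution.

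Finally, $R_{\log|A_j|}(v)=\deg_vA_j+O(1)$, since the Mahler measure of a polynomial of bounded degree is comparable to its largest coefficient. The mean of $b\cdot\Log y+H$ over $T_v$ is the sum of a linear form $\ell_0(v)$ and a harmonic function of $z$. So (\ref{adm}) holds with $\ell(v)=\ell_0(v)+\sum a_j\deg_vA_j$.
\end{proof}

Given meromorphic functions $F_1,\dots,F_k$ and a holomorphic $Q\not\equiv0$ such that all $QF_i$ are holomorphic, put
\begin{equation}\label{pm}
J=\det\Big(x_j\frac{\partial F_i}{\partial x_j}\Big),\qquad
\psi^+=\log|Q^{2k}J|,\qquad
\psi^-=\sum_{i=1}^k\log\big(|Q|^2+|QF_i|^2\big).
\end{equation}
Both $\psi^+$ and $\psi^-$ are psh. We write $R^\pm$ for their means.

\begin{lemma}\label{jac}
Let $L\ge4$. Suppose that $R^-\le\mathcal A$ on $u+[-L,L]\times[-4,4]^{k-1}$ for an affine function $\mathcal A$. Then
$$
R^+(u)\le\mathcal A(u)+C-\varepsilon L,
$$
where $C$ and $\varepsilon>0$ depend only on $k$.
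\end{lemma}

\begin{proof}
Translate $u$ to $0$ and subtract $\mathcal A\circ\Log$ from $\psi^\pm$. Then $R^-\le0$ on the box. Put $m=-R^-(0)$. By convexity, $R^-\ge-2m$ on the box and $R^-\le-m/2$ on $|v|\le1$.

Let $\mathbb E$ denote the average over $|\Log x|\le1$, and put
$$
e_j=\sum_i\frac{|x_j\,\partial F_i/\partial x_j|^2}{(1+|F_i|^2)^2}.
$$
Hadamard's inequality gives $\psi^+-\psi^-\le\frac12\sum_j\log e_j$. Using the convexity of $R^+$ we get
\begin{equation}\label{had}
R^+(0)\le\mathbb E\psi^+\le-\frac m2+\frac12\sum_j\mathbb E\log e_j.
\end{equation}
In the sense of measures, $\partial^2R^-/\partial v_j^2\ge4\int_{T_v}e_j$. If a convex function on $[-l,l]$ has values in $[-2m,0]$, then its second derivative has mass at most $8m/l$ on $[-l/2,l/2]$. Hence $\mathbb Ee_j\le Cm$, and by Jensen's inequality
\begin{equation}\label{jensen}
\mathbb E\log(1+e_j)\le\log(1+Cm).
\end{equation}
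Thus $R^+(0)\le C-m/4$. This settles the case of bounded $L$ and, for any fixed $\delta>0$, the case $m\ge\delta L$.

Suppose that $L$ is large and $m<\delta L$. For fixed $x'=(x_2,\dots,x_k)$, consider the total spherical area covered by the maps $x_1\mapsto F_i$ on the annulus $|\log|x_1||\le L/2$. By the same estimate, its average over $|\Log x'|\le1$ is at most $Cm/L\le C\delta$. For small $\delta$ it is therefore less than half the area of the sphere for at least half of the points $x'$.

For such $x'$ each $F_i$ omits, on this annulus, three values whose mutual spherical distances are bounded below. Apply Montel's theorem to discs of radius $L/4$ in the variable $\log x_1$. It shows that the spherical derivative of $F_i$ in this variable is at most $C/L$ for $|\log|x_1||\le L/4$. So, for a small constant $\varepsilon'$, the annulus $|\log|x_1||\le\varepsilon'L$ is mapped into a hemisphere. After a rotation of the sphere $|F_i|\le1$ there, and its $n$-th Laurent coefficient is at most $e^{-\varepsilon'L|n|}$.

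Consequently $e_1\le Ce^{-2\varepsilon'L}$ on at least half of the set $|\Log x|\le1$. This gives $\mathbb E\log e_1\le\mathbb E\log(1+e_1)+C-\varepsilon'L$. The claim follows from (\ref{had}) and (\ref{jensen}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (c) and put $F_i(z,x)=I_i(-z,x)$, so that $F_i(z+1,x)=F_i(z,f(x))$.

{\it A common denominator.} Let $Z$ be the sum of the polar divisors of the $F_i$, and let $\bar Z$ be its image under $(z,x)\mapsto(\bar z,\bar x)$. This map is antiholomorphic and acts trivially on $H^2(\C\times T,\Z)=\Lambda^2H^1$. So the Chern classes of $Z$ and $\bar Z$ are opposite. Since $\C\times T$ is Stein, $Z+\bar Z$ is the divisor of a holomorphic function $Q$.

Because $f$ is real, the functions $\overline{F_i(\bar z,\bar x)}$ satisfy the same equation as the $F_i$. Hence $Q(z+1,x)$ and $Q(z,f(x))$ have the same divisor on $\C\times U$. Define $J$ and $\psi^\pm$ on $\C\times T$ by (\ref{pm}). Since $f$ preserves the logarithmic volume form up to sign, $|J(z+1,x)|=|J(z,f(x))|$. Thus both $\psi^+$ and $\psi^-$ satisfy (\ref{cocycle}), with $Q^{2k}$ in place of $Q$. By Lemma \ref{mean}, $R^+$ and $R^-$ are admissible with {\it the same} drift $\ell$.

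{\it Going forward.} Choose the parameters of Lemma \ref{prop} for both functions, with $r\ge32k^2$, and write $\mathcal P^\pm$ for the corresponding statements. For $|v|\le1$ and $n\ge0$ put
$$
u_n=\theta^n\varphi^nv,\qquad a_n=-\theta^n\sum_{j=0}^{n-1}\ell(\varphi^jv),\qquad K_n=(n+1)K.
$$
Starting from $2v$ and from $v$, we obtain $\mathcal P^-(2u_n,2a_n,K_n)$ and $\mathcal P^+(u_n,a_n,K_n)$.

{\it The Jacobian is small.} Fix $\eta$, and put $u=\kappa(\eta)u_n$ and $a=\kappa(\eta)a_n$. We claim that
\begin{equation}\label{gain}
R^+(i\eta,u)\le a+K_n+C-\varepsilon|u|^{1/k},
\end{equation}
with $C$ and $\varepsilon>0$ independent of $n$, $v$ and $\eta$. For $|u|<r/4$ this follows from $\mathcal P^+(u_n,a_n,K_n)$. If $Q(i\eta,\cdot)\equiv0$, the left side is $-\infty$.

In the remaining case choose a coordinate $j$ in which $u$ has the largest modulus. Consider the symmetric convex body
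$$
B=\{su+b:\ |s|\le1/2,\ b_j=0,\ |b|\le r/4\}.
$$
The point $(1+s)u+b$ is a convex combination of $2u$, with weight $(1+s)/2$, and a point of norm at most $r$. So on $u+B$ the function $R^-(i\eta,\cdot)$ is bounded by the affine function $(1+s)a+K_n$.

The body $B$ has volume at least $|u|$ and contains all vectors of norm at most $r/8$. By Minkowski's theorem, its successive minima with respect to $\Z^k$ satisfy $\lambda_1\le2|u|^{-1/k}$ and $\lambda_k\le8/r$. The lattice $\Z^k$ has a basis whose $i$-th vector lies in $k\lambda_iB$ (see \cite[Ch.~V, VIII]{C}). In this basis $B$ contains the box with half-sides $1/(k^2\lambda_i)$. All of these are at least $4$, and the first is at least $|u|^{1/k}/(2k^2)$.

The corresponding monomial change of coordinates on $T$ preserves $|J|$ and the means. Lemma \ref{jac} therefore applies and gives (\ref{gain}).

{\it Going back.} Since $\kappa^{1/k}\ge\kappa$, the estimate (\ref{gain}) implies
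$$
\mathcal P^+\big(u_n,\ a_n-\varepsilon|u_n|^{1/k},\ K_n+C\big).
$$
Apply the second implication of Lemma \ref{prop} $n$ times. The drift terms cancel $a_n$ exactly, and we arrive at
$$
\mathcal P^+\big(\theta^{2n}v,\ -\varepsilon\theta^n|u_n|^{1/k},\ 2K_n+C\big).
$$
The integrals are independent, so $Q^{2k}J\not\equiv0$. Hence there is $\eta$ with $|\eta|<w/2$ for which $R^+(i\eta,\cdot)$ is finite, and so bounded below on the unit cube. It follows that $\theta^n|u_n|^{1/k}\le C(n+1)$ for all $|v|\le1$. By Lemma \ref{trop},
$$
d_n\le C(n+1)^k\,\theta^{-(k+1)n}.
$$
Here $W=\infty$, so $\theta$ can be taken arbitrarily close to $1$. The same argument applies to $f^{-1}$, and therefore $h=0$.
\end{proof}

\begin{corollary}
The recurrences (\ref{rank2}) with $a\ge3$ and the Markov recurrence $x_{n+3}x_n=x_{n+1}^2+x_{n+2}^2$ have no complete set of meromorphic first integrals. The Gale-Robinson recurrences, including Somos-$k$ for $4\le k\le7$, have a complete set of holomorphic ones.
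\end{corollary}

Indeed, all these recurrences are reversible and have the Laurent property \cite{FZ}. For the first two, positive increasing tropical orbits satisfy $v_{n+1}=av_n-v_{n-1}$ and $v_{n+3}=2v_{n+2}-v_n$, and grow exponentially. The Gale-Robinson recurrences have zero entropy by a theorem of Mase \cite[Theorem 6.8]{M}.

\section{Cauchy problem and entire solutions}

In this section $f$ is any birational map of $\C^k$. An {\it entire solution} is a holomorphic map $x:\C\to\C^k$ such that, for all $z$ outside a countable set, $f$ is a local isomorphism at $x(z)$ and $x(z+1)=f(x(z))$.

We use two facts about Oka manifolds, a class which contains $T$. First, a manifold covered by Oka open sets whose complements are closed complex subvarieties is Oka \cite[Theorem 1.4]{K}. Second, if a holomorphic bundle over a Stein manifold has Oka fibre, then any continuous section can be deformed to a holomorphic one, keeping its value at a given point \cite[Theorem 5.4.4]{F}.

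\begin{thm}\label{oka}
A birational map has the Laurent property if and only if for every $c\in T$ there is an entire solution with $x(0)=c$.
\end{thm}

\begin{proof}
Assume the Laurent property. We glue copies of $T$, as in the construction of cluster varieties \cite{GHK}. Let $Y_n$ be the set of sequences $(f^{j-n}(c))_{j\in\Z}$ with $c\in T$, and let $Y=\bigcup_nY_n$.

The parameters $c$ are charts on $Y$, with Laurent transition maps. The entries of a sequence are holomorphic functions on $Y$ and separate points, so $Y$ is a connected Hausdorff complex manifold. The complement of $Y_n$ is the zero set of the product of the coordinates of the $n$-th entry. Hence $Y$ is Oka.

The shift $\tau$ of sequences is an automorphism of $Y$. The quotient of $\C\times Y$ by $(z,p)\mapsto(z+1,\tau p)$ is a holomorphic bundle with fibre $Y$ over $\C/\Z\cong\C^*$. Its sections are the maps $p(z)$ with $p(z+1)=\tau p(z)$. Let $p_0\in Y_0$ correspond to $c$. A path from $p_0$ to $\tau p_0$ gives a continuous section depending only on $\re z$. So there is a holomorphic section with $p(0)=p_0$. Its zeroth entry $x(z)$ lies in $T$ outside a discrete set, and is the required solution.

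Conversely, suppose that a component $A/B$ of $f^n$, written in lowest terms, is not a Laurent polynomial. Then there is $c\in T$ with $B(c)=0$ and $A(c)\ne0$. Every entire solution satisfies $B(x(z))\,x_i(z+n)=A(x(z))$ identically, so none has $x(0)=c$.
\end{proof}

Veselov and Willox \cite[Section 6]{VW} asked about analytic interpolation for the discrete KdV equation in the direction transverse to that of the Burchnall-Chaundy polynomials:
\begin{equation}\label{vert}
F_{m+1}(z+1)F_m(z-1)-F_{m+1}(z-1)F_m(z+1)=F_{m+1}(z)F_m(z),\qquad F_0=1.
\end{equation}
The shift in $z$ acts birationally on the variables $F_m(z),F_m(z+1)$ with $1\le m\le M$. This map has the Laurent property in both directions, by the result of \cite{FZ} on the knight recurrence.

\begin{corollary}
For any $M$ and any non-zero values of $F_m(0)$ and $F_m(1)$, there are entire functions $F_1,\dots,F_M$ with these values which satisfy (\ref{vert}) for $0\le m<M$.
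\end{corollary}

\section{Concluding remarks}

In complex time the Laurent property and the entropy control different things. The Laurent property supplies entire solutions. The vanishing of the entropy supplies first integrals, and is also necessary for a complete set of them. What is special about the Burchnall-Chaundy case is thus that the interpolating functions are polynomials, since entire ones always exist.

The integrability in Theorem \ref{main} is not that of Liouville. The integrals depend on time and are in general transcendental, rather like the monodromy data of a Painlev\'e equation. It would be interesting to know whether the sums (\ref{series}) are related to actual monodromy data when the recurrence has a Lax pair.

Several questions remain open here. The reality of the coefficients was used only to find a common denominator, so (a) and (b) are equivalent for complex coefficients too. We have not proved this for (c). Without the Laurent property our argument still shows that a complete set of integrals forces subexponential growth of $\varphi^n$, but this growth no longer determines the degrees. Finally, Theorem \ref{oka} gives no bound on the growth of the solutions, and we do not know how slowly they can grow when $h>0$.

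\end{document}
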